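\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dens}{\rho}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}

\title{Finite directed templates by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an problems for vertex-colored graphs reduce to Tur\'an problems for digraphs. The reduction rests on the half-blowup theorem of Chen, Lamaison, Li and Liu: a graph with sufficiently many color classes, and density at least $d$ between any two of them, receives a colored homomorphism from the $m$-half-blowup of a digraph with $\lceil\varepsilon^{-1}\rceil$ vertices and density at least $d-\varepsilon$. The original proof combines concentration inequalities with repeated applications of the hypergraph Ramsey theorem. We give a short proof of the full statement that uses only the pigeonhole principle and averaging. The idea is to map one color class into many others, replacing each vertex by a representative with the same neighbors among all earlier representatives. One sample of $\lceil\varepsilon^{-1}\rceil$ vertices from that class then produces every layer of the half-blowup.
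\end{abstract}

\section{Introduction}

Which colored patterns are unavoidable in a multipartite graph whose parts are pairwise densely joined? For uncolored graphs, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ErdSim66,ErdSto46} places the density threshold for a graph $F$ with at least one edge at $1-\frac1{\chi(F)-1}$. The multipartite problem goes back to Bollob\'as~\cite{Bol78}. When the vertices of $F$ must lie in different parts, Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT06} showed that the threshold tends to the same value as the number of parts grows. Pfender~\cite{Pfe12} and Narins and Tran~\cite{NarTra17} studied when finitely many parts already give this value. Arbitrary color patterns were treated recently by Chen, Lamaison, Li and Liu~\cite{CLLL26}, who found that the extremal constructions come from digraphs. Our purpose is to give a simpler proof of their main theorem.

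We use their terminology. A \emph{$k$-colored graph} is a finite graph together with a partition of its vertices into $k$ non-empty independent sets, called \emph{classes}. For $d\in[0,1]$, it is \emph{$d$-dense} if any two distinct classes $A,B$ are joined by at least $d|A||B|$ edges. A \emph{colored homomorphism} is a graph homomorphism that sends each class into a class, and distinct classes into distinct classes.

\subsection{The half-blowup theorem}

Our digraphs may contain loops and opposite arcs. Thus the arc set $E(D)$ is an arbitrary subset of $V(D)^2$, and the \emph{density} of $D$ is $\dens(D)=|E(D)|/|V(D)|^2$. The \emph{$m$-half-blowup} $D[m]$ has the classes $V(D)\times\{a\}$ for $a\in[m]$, called \emph{layers}. For $a<b$, it joins $(u,a)$ to $(v,b)$ exactly when $uv\in E(D)$.

\begin{theorem}[Chen--Lamaison--Li--Liu~\cite{CLLL26}]\label{thm:blowup}
Given $\varepsilon>0$ and an integer $m\ge1$, there is an integer $k=k(\varepsilon,m)\ge m$ for which the following holds. If $G$ is a $d$-dense $k$-colored graph, then there is a colored homomorphism $D[m]\to G$ for some digraph $D$ with
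\[
  |V(D)|=\lceil\varepsilon^{-1}\rceil
  \qquad\text{and}\qquad
  \dens(D)\ge d-\varepsilon .
\]
\end{theorem}

It is shown in~\cite{CLLL26} that no smaller number of vertices works for all $m$. The theorem is used there to express the colored Tur\'an density of a finite family as a digraph Tur\'an density, and then to identify these densities with the Lagrangians of finite loopless digraphs.

The proof in~\cite{CLLL26} follows Lamaison's low-resolution method~\cite{Lam24}, which was also extended to higher uniformities by Lin, Sun, Wang and Zhou~\cite{LSWZ26}. It passes through a sparsification theorem that preserves degree profiles as well as densities. Even if the degree information is dropped, that route has three stages. First, blocks of vertices are sampled from the classes in several rounds, and each round needs Hoeffding's inequality and the hypergraph Ramsey theorem. Second, the graph Ramsey theorem makes the adjacency matrices between the samples equal. Third, the resulting digraph is sampled again to bring its order down to $\lceil\varepsilon^{-1}\rceil$.

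\subsection{One class in place of many}

Sampling the classes separately creates a condition for every \emph{pair} of classes, and this is what calls for Ramsey's theorem. We instead parametrize many classes by a single class $B$ before any sampling takes place. The parametrization is chosen so that the adjacencies between two classes depend only on the earlier one.

\begin{lemma}[Common parametrization]\label{lem:param}
Given $0<\eta<1$ and an integer $n\ge1$, there is an integer $k>n$ for which the following holds. For every $d$-dense $k$-colored graph $G$ there are distinct classes $A_1,\dots,A_n,B$, maps $f_i\colon B\to A_i$, and digraphs $D_i$ on $B$ with $\dens(D_i)\ge d-2\eta$, such that
\begin{equation}\label{eq:param}
  f_i(u)f_j(v)\in E(G)\iff uv\in E(D_i)
  \qquad\text{for all $1\le i<j\le n$ and $u,v\in B$.}
\end{equation}
\end{lemma}

Theorem~\ref{thm:blowup} follows by picking $\lceil\varepsilon^{-1}\rceil$ random vertices of $B$. Each $D_i$ is dense on this sample with probability bounded away from zero. For some sample, therefore, $m$ of the $D_i$ induce the same dense digraph $D$, and the corresponding images of the sample are the layers of $D[m]$. Only a small fraction of the indices $i$ have to succeed, so no concentration is needed.

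The proof of Lemma~\ref{lem:param} is deterministic and joins two classical ideas. Making the color of a pair depend only on its first element is the end-homogeneity argument of Erd\H{o}s and Rado~\cite{ErdRad52}. Replacing a set of vertices by copies of its member of largest degree is Zykov's symmetrization~\cite{Zyk49}. The final sampling with repetition, including the use of integrality to reach the exact order $\lceil\varepsilon^{-1}\rceil$, is adapted from the third stage in~\cite{CLLL26}. None of the results of these papers is assumed.

Section~\ref{sec:tools} fixes notation. In Section~\ref{sec:method} we state the symmetrization step and iterate it to obtain Lemma~\ref{lem:param}. That step is proved in Section~\ref{sec:step}, and Theorem~\ref{thm:blowup} in Section~\ref{sec:main}. Section~\ref{sec:remarks} comments on bounds and scope.

\section{Preliminaries}\label{sec:tools}

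Let $G$ be a colored graph. For a vertex $x$ and a class $B$, put $d(x,B)=|N(x)\cap B|/|B|$. Given $W\subseteq V(G)$, the \emph{type of $x$ over $W$} is the set $N(x)\cap W$. There are at most $2^{|W|}$ types over $W$.

A map $f\colon B\to V(G)$ defines a digraph $D_f$ on $B$, in which $uv$ is an arc exactly when $f(u)v\in E(G)$. Counting arcs by their tails gives
\begin{equation}\label{eq:density}
  \dens(D_f)=\frac1{|B|}\sum_{u\in B}d(f(u),B).
\end{equation}

\section{Method}\label{sec:method}

We construct the maps $f_i$ one at a time, and we require each of them to preserve types over the images of the earlier ones. The class $B$ is named only at the end, so we carry a family of candidates for it. The next lemma performs one step. It maps many candidates into one set of bounded size, which keeps the number of types bounded in the step after it.

\begin{lemma}[Symmetrization]\label{lem:step}
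Given $0<\eta<1$ and integers $w\ge0$ and $\ell\ge1$, there is an integer $L=L(\eta,w,\ell)>\ell$ for which the following holds. Let $\Ccal$ be a family of $L$ classes of a $d$-dense colored graph, and let $W$ be a set of at most $w$ vertices. Then there are a class $A\in\Ccal$, a set $R\subseteq A$ with $|R|\le2^w$, and $\ell$ classes $B\in\Ccal\setminus\{A\}$, each of which has a map $f\colon B\to R$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{it:type} $f(v)$ and $v$ have the same type over $W$, for every $v\in B$;
  \item\label{it:dense} $\dens(D_f)\ge d-2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:param} from Lemma~\ref{lem:step}]
Put $w_0=0$ and $\ell_n=1$, and for $i\in[n]$ let
\[
  w_i=w_{i-1}+2^{w_{i-1}},\qquad \ell_{i-1}=L(\eta,w_{i-1},\ell_i).
\]
Take $k=\ell_0>n$. Let $\Ccal_0$ be the family of all classes of $G$, and let $W_0=\varnothing$. For $i=1,\dots,n$, apply Lemma~\ref{lem:step} to $\Ccal_{i-1}$ and $W_{i-1}$. It gives a class $A_i\in\Ccal_{i-1}$, a set $R_i\subseteq A_i$, and a family $\Ccal_i\subseteq\Ccal_{i-1}\setminus\{A_i\}$ of $\ell_i$ classes. Set $W_i=W_{i-1}\cup R_i$, so that $|W_i|\le w_i$.

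Let $B$ be the only member of $\Ccal_n$. The classes $A_1,\dots,A_n,B$ are distinct. Since $B$ belongs to every $\Ccal_i$, step $i$ supplies a map $f_i\colon B\to R_i$, and $D_i=D_{f_i}$ has density at least $d-2\eta$ by~\ref{it:dense}. Now let $i<j$ and $u,v\in B$. The vertex $f_i(u)$ lies in $W_{j-1}$, where $f_j(v)$ and $v$ have the same neighbors by~\ref{it:type}. Hence $f_i(u)f_j(v)\in E(G)$ if and only if $f_i(u)v\in E(G)$, which is~\eqref{eq:param}.
\end{proof}

\section{Proof of the symmetrization lemma}\label{sec:step}

We find many classes in which the types occur in nearly the same proportions. In one of them, we represent each type by a vertex of largest average degree into the others.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $q=\lceil2^w/\eta\rceil$ and $L=(q+1)^{2^w}(\lceil\ell/\eta\rceil+1)$. For a class $B$ and $\tau\subseteq W$, let $\mu_B(\tau)$ be the fraction of the vertices of $B$ that have type $\tau$ over $W$. The vector $(\lceil q\mu_B(\tau)\rceil)_{\tau\subseteq W}$ takes at most $(q+1)^{2^w}$ values. Hence some class $A\in\Ccal$ shares its vector with all members of a family $\Bcal\subseteq\Ccal\setminus\{A\}$ of size at least $\ell/\eta$. An entry is zero exactly when its type is absent, so every $B\in\Bcal$ contains the same types as $A$. Moreover,
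\begin{equation}\label{eq:close}
  \sum_\tau|\mu_A(\tau)-\mu_B(\tau)|\le\frac{2^w}{q}\le\eta .
\end{equation}
Here and below, $\tau$ ranges over the types that occur in $A$.

For $x\in A$, let $g(x)$ be the average of $d(x,B)$ over $B\in\Bcal$. Among the vertices of type $\tau$ in $A$, choose $x_\tau$ with $g(x_\tau)$ largest. Let $R$ consist of these at most $2^w$ vertices. For $B\in\Bcal$ put
\[
  a_B=\sum_\tau\mu_A(\tau)\,d(x_\tau,B)\in[0,1].
\]
By the choice of the $x_\tau$, and because the graph is $d$-dense,
\[
  \frac1{|\Bcal|}\sum_{B\in\Bcal}a_B
  =\sum_\tau\mu_A(\tau)\,g(x_\tau)
  \ge\frac1{|A|}\sum_{x\in A}g(x)\ge d.
\]
It follows that $a_B\ge d-\eta$ for at least $\eta|\Bcal|\ge\ell$ classes $B\in\Bcal$. Indeed, this is trivial for $d\le\eta$, and for $d>\eta$ its failure would make the average smaller than $\eta+(d-\eta)=d$.

For each such $B$, let $f$ send every vertex of type $\tau$ in $B$ to $x_\tau$. Then~\ref{it:type} holds, and~\eqref{eq:density} and~\eqref{eq:close} give
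\[
  \dens(D_f)=\sum_\tau\mu_B(\tau)\,d(x_\tau,B)\ge a_B-\eta\ge d-2\eta. \qedhere
\]
\end{proof}

\section{Proof of the half-blowup theorem}\label{sec:main}

It remains to sample from $B$. We count the missing arcs between different positions of the sample and ignore the diagonal, which accounts for the loss of $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Put
\[
  t=\lceil\varepsilon^{-1}\rceil,\qquad \eta=\frac1{4t^3},\qquad n=2tm\cdot2^{t^2}.
\]
Take $k>n\ge m$ from Lemma~\ref{lem:param}, and apply that lemma to $G$. Choose $y_1,\dots,y_t\in B$ uniformly and independently, with repetition allowed. For $i\in[n]$, let $H_i$ be the digraph on $[t]$ in which $rs$ is an arc exactly when $y_ry_s\in E(D_i)$; this includes the case $r=s$. Let $Z_i$ count the ordered pairs $(r,s)$ with $r\ne s$ that are not arcs of $H_i$. Call $i$ \emph{good} if $Z_i\le t^2(1-d)$. For a good index,
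\[
  \dens(H_i)\ge\frac{t(t-1)-t^2(1-d)}{t^2}=d-\frac1t\ge d-\varepsilon.
\]

Let $h\ge1$ be the least integer greater than $t^2(1-d)$, so that $i$ is good unless $Z_i\ge h$. For $r\ne s$, the pair $(y_r,y_s)$ is uniform on $B^2$. Since $2\eta t^2=\frac1{2t}$, we obtain
\[
  \mathbb E Z_i\le t(t-1)(1-d+2\eta)
  \le\Bigl(1-\frac1t\Bigr)h+\frac1{2t}
  \le\Bigl(1-\frac1{2t}\Bigr)h.
\]
By Markov's inequality, each $i$ is good with probability at least $\frac1{2t}$. Fix a sample with at least $\frac n{2t}=m2^{t^2}$ good indices. There are $2^{t^2}$ digraphs on $[t]$, so some good indices $i_1<\dots<i_m$ satisfy $H_{i_1}=\dots=H_{i_m}=:D$. This digraph has $t$ vertices and density at least $d-\varepsilon$.

Map the vertex $(r,a)$ of $D[m]$ to $f_{i_a}(y_r)$. The layers go into the distinct classes $A_{i_1},\dots,A_{i_m}$. If $a<b$ and $rs\in E(D)=E(H_{i_a})$, then $y_ry_s\in E(D_{i_a})$, and~\eqref{eq:param} gives $f_{i_a}(y_r)f_{i_b}(y_s)\in E(G)$. The map is therefore a colored homomorphism $D[m]\to G$.
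\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with two comparisons to the original argument.

\medskip

\noindent\emph{The number of classes.}
The authors of~\cite{CLLL26} ask how many classes their sparsification requires. Their proof iterates hypergraph Ramsey numbers, with each number serving as the uniformity of the next. For Theorem~\ref{thm:blowup} itself, the recursion in Section~\ref{sec:method} gives
\[
  k\le(3/\eta)^n\,\bigl(2^{w_n}/\eta+2\bigr)^{n2^{w_n}}.
\]
Since $w_i\le2^{w_{i-1}+1}$ and $\eta^{-1}\le n$, this is at most a tower of twos of height $O(n)$. For fixed $\varepsilon$, the height is linear in $m$. We have not tried to optimize this bound.

\medskip

\noindent\emph{Density and minimum degree.}
The results of~\cite{CLLL26} on the colored Tur\'an density, including the directed reduction, the value set and rationality, depend on sparsification only through Theorem~\ref{thm:blowup}. They can therefore be based on the proof above, with their deductions unchanged. The degree-profile theorem and the minimum-degree results of~\cite{CLLL26} are separate statements, which we have not reproved.

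\end{document}
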